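\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\m}{\mathfrak m}

\title{Noether's Bound for Cohen--Macaulay Rings of Modular Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite subgroup of $\GL(V)$ over a field $k$ of characteristic $p$.
Derksen and Kemper conjectured that $\beta(k[V]^G)\leq|G|$ whenever $k[V]^G$ is
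Cohen--Macaulay. We prove this for all groups whose order is not divisible by
$p^2$, and for all representations of dimension at most three. In particular,
four is the least dimension in which Noether's bound can fail. When $p$ is odd
and a Sylow $p$-subgroup is generated by bireflections, we show that a
Cohen--Macaulay invariant ring satisfies $\beta(k[V]^G)<\frac{p+1}{p-1}|G|$. This
covers every $p$-group with Cohen--Macaulay invariants. For $p\geq5$ the factor
$\frac{p+1}{p-1}$ can be removed, apart from one explicit class of groups with a
normal Sylow subgroup. The conjecture in full generality remains open.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $V$ be a $k$-vector space of
dimension $n$, and let $G\leq\GL(V)$ be finite. We write $k[V]^G$ for the algebra
of $G$-invariant polynomials on $V$. The Noether number $\beta(R)$ of a connected
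graded algebra $R$ is the least $d$ such that $R$ is generated in degrees at most
$d$. An element $g\in\GL(V)$ is a bireflection if its fixed space $V^g$ has
codimension at most two.

Noether's bound is the inequality $\beta(k[V]^G)\leq|G|$. It is due to Noether
\cite{Noe} in characteristic zero, and to Fleischmann \cite{Fl} and Fogarty
\cite{Fo} when $p$ does not divide $|G|$. If $p$ divides $|G|$, no bound in terms
of $|G|$ alone exists, as Richman \cite{Ri} showed. Broer obtained the estimate
$\max\{|G|,n(|G|-1)\}$ for Cohen--Macaulay invariant rings (see
\cite[Section~3.9]{DK}), and Symonds \cite{Sy} later established it for all
invariant rings.

Derksen and Kemper \cite[Conjecture~3.8.6(a)]{DK} conjectured that Noether's
bound itself holds whenever $k[V]^G$ is Cohen--Macaulay; see \cite{DB} for
computational evidence. For the cyclic group of order $p$, the conjecture follows
from the depth formula of Ellingsrud and Skjelbred \cite{ES} and the Noether
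numbers listed by Fleischmann, Sezer, Shank and Woodcock \cite{FSSW}. Kemper
showed that a $p$-group with Cohen--Macaulay invariants is generated by
bireflections \cite{Ke1}, and he expressed the depth cohomologically when $p^2$
does not divide $|G|$ \cite{Ke2}.

We settle the conjecture in two cases, and come within a factor $1+2/(p-1)$ of it
in a third. We do not prove it in general.

\begin{theorem}\label{thm:mild}
If $p^2$ does not divide $|G|$ and $k[V]^G$ is Cohen--Macaulay, then
$\beta(k[V]^G)\leq|G|$.
\end{theorem}

Invariant rings of dimension at most three are always Cohen--Macaulay \cite{ES},
so there the conjecture predicts an unconditional bound.

\begin{theorem}\label{thm:three}
If $\dim V\leq3$, then $\beta(k[V]^G)\leq|G|$ for every finite subgroup $G$ of
$\GL(V)$.
\end{theorem}

The dimension cannot be raised. For $p\geq5$, the four-dimensional indecomposable
representation of the cyclic group of order $p$ has Noether number $2p-3$
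\cite{FSSW}.

\begin{theorem}\label{thm:biref}
Let $p$ be odd. Suppose that $k[V]^G$ is Cohen--Macaulay and that a Sylow
$p$-subgroup $P$ of $G$ is generated by bireflections. Then
\[
\beta(k[V]^G)<\frac{p+1}{p-1}\,|G|.
\]
If $p\geq5$, then $\beta(k[V]^G)\leq|G|$, except possibly when $P$ is normal in
$G$ and the homogeneous $P$-invariants of positive degree less than $|P|$ have a
line as their common zero set over $\overline k$.
\end{theorem}

Both hypotheses of Theorem~\ref{thm:biref} hold if $k[V]^P$ is Cohen--Macaulay,
by \cite{Ke1} and because $k[V]^G$ is a direct summand of $k[V]^P$. So for odd
$p$ the theorem applies to every $p$-group that the conjecture concerns.

Section~\ref{sec:mild} develops the estimates used throughout and proves
Theorem~\ref{thm:mild}. The other two theorems are proved in
Section~\ref{sec:others}.

\section{Proof of Theorem~\ref{thm:mild}}\label{sec:mild}

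Extension of scalars affects neither Noether numbers nor the Cohen--Macaulay
property, so we take $k$ algebraically closed. We assume that $p$ divides $|G|$
and fix a Sylow $p$-subgroup $P$. Put $S=k[V]$. For a finite group $H$ acting on
$V$ we use the following notation.
\begin{itemize}[itemsep=1pt]
\item $\beta(H)=\beta(S^H)$.
\item $I_H=S^H_+S$ is the Hilbert ideal, and $b(H)$ is the top degree of $S/I_H$.
\item For a real number $D\geq1$, $Z_H(D)\subseteq V$ is the common zero set of
the homogeneous $H$-invariants of positive degree at most $D$. It is an
$H$-stable cone.
\item $[V,H]=\sum_{g\in H}(g-1)V$. Thus $Z_H(1)=[V,H]$.
\end{itemize}
We use the following published results.
\begin{enumerate}[label=(F\arabic*),itemsep=2pt]
\item\label{F1} If $L$ is normal in $H$ and $p\nmid[H:L]$, then
$\beta(H)\leq[H:L]\beta(L)$ \cite{Fl,Fo}.
\item\label{F2} The local cohomology $H^i_\m(S^H)$, where $\m=S^H_+$, vanishes in
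degrees greater than $-i$. Hence, over a homogeneous system of parameters of
degrees $d_1,\ldots,d_n$, the module $S^H$ is generated in degrees at most
$\sum(d_j-1)$ \cite{Sy}.
\item\label{F3} If $S^H$ is Cohen--Macaulay and $L$ is the pointwise stabilizer
in $H$ of a subspace of $V$, then $S^L$ is Cohen--Macaulay \cite{Ke3}.
\item\label{F4} Let $H$ have a Sylow subgroup of order $p$ whose fixed space has
codimension $c$. Then $S^H$ is Cohen--Macaulay if and only if $H^i(H,S)=0$ for
$0<i\leq c-2$ \cite{Ke2}.
\end{enumerate}

The first proposition collects facts that can be found in the work of Elmer and
Kohls \cite{EK1,EK2}.

\begin{proposition}\label{prop:zeros}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L\leq H$, then $Z_H([H:L]D)\subseteq Z_L(D)$.
\item Let $0\neq v\in V^H$. The least positive degree of a homogeneous invariant
not vanishing at $v$ is a power of $p$, and is at most the order of a Sylow
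$p$-subgroup $Q$ of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f\in S^L$ be homogeneous of positive degree at most $D$, with
$f(v)\neq0$. The non-leading coefficients of $\prod_{gL}(X-gf)$ are homogeneous
$H$-invariants of degree at most $[H:L]D$. They cannot all vanish at $v$.

(b) If $\ell$ is linear and $\ell(v)=1$, then $\Tr_Q^H(\prod_{g\in Q}g\ell)$ takes
the value $[H:Q]\neq0$ at $v$. Now let $f$ be invariant of degree $d$ with
$f(v)\neq0$, and write $f(w+tv)=\sum_jf_j(w)t^{d-j}$. Then $f_j$ is invariant of
degree $j$, and $f_j(v)=\binom djf(v)$. This is nonzero when $j$ is the largest
power of $p$ dividing $d$.
\end{proof}

Next we give a version of Symonds' bound that needs no system of parameters.

\begin{proposition}\label{prop:flag}
Let $D_1\geq\cdots\geq D_n\geq1$ be real numbers with $\dim Z_H(D_j)<j$ for every
$j$, and put $\Sigma=\sum_j(D_j-1)$. Then $b(H)\leq\Sigma$ and
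$\beta(H)\leq\max\{D_1,\Sigma\}$.
\end{proposition}

\begin{proof}
The common zeros of the forms of degree $\lfloor D_j\rfloor$ in $I_H$ lie in
$Z_H(D_j)$. Choosing a general such form for $j=n,n-1,\ldots,1$ in turn therefore
gives a regular sequence of length $n$ in $I_H$. Hence $b(H)\leq\Sigma$.

Put $R=S^H$. Let $\mathcal K_j$ be the Koszul complex over $R$ on a homogeneous
basis of $\bigoplus_{1\leq d\leq D_j}R_d$. Its term $\mathcal K_j^{-l}$ in
cohomological degree $-l$ is free, with generators of degree at most $lD_j$.
Define $\mathcal C_{n+1}=R$ and
$\mathcal C_j=\mathcal K_j\otimes_R\mathcal C_{j+1}$. The cohomology modules of
$\mathcal C_j$ lie in non-positive cohomological degrees and have dimension less
than $j$. So $H^i_\m(\mathcal C_j)=0$ for $i\geq j$. We claim that, for $i\geq0$,
the module $H^i_\m(\mathcal C_j)$ vanishes in degrees greater than
\[
a_i=\sum_{u>i}(D_u-1)-i .
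\]
For $j=n+1$ this follows from \ref{F2}. For $j\leq n$, the module
$H^i_\m(\mathcal C_j)$ is filtered by subquotients of
$\mathcal K_j^{-l}\otimes H^{i+l}_\m(\mathcal C_{j+1})$ with $l\geq0$ and
$i+l\leq j$. By descending induction these vanish in degrees greater than
$a_{i+l}+lD_j$. As $D_u\geq D_j$ for $u\leq j$, we have $a_{i+l}+lD_j\leq a_i$,
which proves the claim.

The complex $\mathcal C_1$ has cohomology of finite length. Hence
$H^0_\m(\mathcal C_1)=R/J$, where $J$ is generated by the invariants of positive
degree at most $D_1$. Thus $R_d\subseteq J$ for $d>a_0=\Sigma$, and the bound on
$\beta(H)$ follows.
\end{proof}

The next proof uses the coset form of Benson's identity from the proof of
Noether's bound \cite[Section~3.8]{DK}. For inequalities of type (a), compare
\cite{KS}.

\begin{proposition}\label{prop:product}
Let $L\leq G$, and suppose that $r=[G:L]$ is prime to $p$.
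\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $b(G)<r(b(L)+1)$. In particular, $b(L)<|L|$ implies $b(G)<|G|$.
\item If $[V,L]\cap h[V,L]=0$ for some $h\in G$, then $b(G)<r+r\,b(L)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g_1,\ldots,g_r$ represent the left cosets of $L$, and let
$f_1,\ldots,f_r\in S^L_+$. Expand the identity
$\sum_j\prod_i(g_if_i-g_jf_i)=0$. It expresses $r\prod_ig_if_i$ as an $S$-linear
combination of the invariants $\Tr_L^G(\prod_{i\in A}f_i)$ with $A\neq\emptyset$.
Hence
\begin{equation}\label{eq:product}
(g_1I_L)\cdots(g_rI_L)\subseteq I_G .
\end{equation}
Every factor contains $S_{b(L)+1}$, and this gives (a).

For (b), put $\mu=\lfloor r/2\rfloor$. If $v\neq0$, the set
$X=\{g\in G:v\in g[V,L]\}$ is disjoint from $Xh$, so it consists of at most $\mu$
left cosets of $L$. The space $A_i=g_i(S_1^L)$ of linear forms has zero set
$g_i[V,L]$. Therefore any $\mu+1$ of the $A_i$ span $S_1$.

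It follows that, for any family of $m>\mu$ of the $A_i$, the products of $m-\mu$
distinct members of the family span $S_{m-\mu}$. The case $m=\mu+1$ was just
proved. For larger $m$, apply induction to the family with $A_i$ omitted: the
span in question contains $A_iS_{m-\mu-1}$ for every member $A_i$, and hence
contains $S_{m-\mu}$.

Now take $m=r$. In \eqref{eq:product}, use $A_i$ in $r-\mu$ of the factors and
$S_{b(L)+1}$ in the others. This gives $S_{r+\mu b(L)}\subseteq I_G$.
\end{proof}

\begin{proposition}\label{prop:U}
Let $p$ be odd, and let $1\neq H\leq\GL(V)$ be a finite group generated by the
set $\mathcal B$ of all its bireflections of order $p$. Put
$U=\bigcap_{g\in\mathcal B}(g-1)V$. Then $Z_H(|H|/p)\subseteq U$. If $H$ is not a
$p$-group, then $\dim U\leq1$ and $Z_H(|H|/p)=0$.
\end{proposition}

\begin{proof}
The inclusion follows from Proposition~\ref{prop:zeros}(a) with
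$L=\langle g\rangle$. The space $U$ is an $H$-submodule of dimension at most two.
Assume that $H$ is not a $p$-group.

Suppose that $\dim U=2$. Then $(g-1)V=U$ for all $g\in\mathcal B$, so $H$ acts
trivially on $V/U$, and the kernel $Q$ of $H\to\SL(U)$ is a $p$-group. The image
of $H$ is not a $p$-group, so it contains two transvections with different fixed
lines. By Dickson's theorem \cite[Theorem~2.8.4]{Go}, these generate a group of
even order. Hence there is an involution $z\in H$ acting on $U$ as $-1$. The
Frattini argument gives $H=Q\,C_H(z)$, so $C_H(z)$ contains an element $g$ of
order $p$. This element preserves the decomposition $V=U\oplus V^z$ and acts
trivially on $V^z\cong V/U$. Thus $g\in\mathcal B$ and $\dim(g-1)V=1$, a
contradiction.

So $\dim U\leq1$, and $H$ fixes $U$ because it is generated by $p$-elements. A
proper subgroup of $H$ omits an element of order $p$, and so has index at least
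$p$. In particular, a Sylow $p$-subgroup has order at most $|H|/p$. Now apply
Proposition~\ref{prop:zeros}(b).
\end{proof}

For the rest of this section, assume that $|P|=p$ and that $S^G$ is
Cohen--Macaulay. Put $c=\codim V^P=\dim[V,P]$ and $N=N_G(P)$. As in
\cite{HK,FSSW}, we treat transfers separately. If $p$ divides $|H|$, the transfer
of a form of degree greater than $b(H)$ is decomposable in $S^H$. Since
$\widehat H^0(H,S)=S^H/\Tr_1^H(S)$, this gives
\begin{equation}\label{eq:transfer}
\beta(H)\leq\max\bigl\{b(H),\ \beta\bigl(\widehat H^0(H,S)\bigr)\bigr\}.
\end{equation}
Distinct conjugates of $P$ intersect trivially, so restriction gives
$\widehat H^i(G,S)\cong\widehat H^i(N,S)$ for all $i$
\cite[III.10 and VI.5]{Br}. Taking $i=0$, we obtain
\begin{equation}\label{eq:normalizer}
\beta(G)\leq\max\{b(G),\beta(N)\}.
\end{equation}
Taking $i>0$, we see from \ref{F4} that $S^N$ is Cohen--Macaulay. Let $K$ be the
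pointwise stabilizer of $V^P$ in $N$. It is normal in $N$ and contains $P$, and
$S^K$ is Cohen--Macaulay by \ref{F3}.

Write $K=P\rtimes C$. If $h\in C$ centralizes $P$, then $(h-1)V$ is $P$-stable
and meets $V^h\supseteq V^P$ trivially. It is therefore zero, and $h=1$. So $C$
is cyclic of an order $e$ dividing $p-1$, and we may identify $K$ with the group
of maps $t\mapsto\lambda t+a$ of $\F_p$ with $\lambda^e=1$.

For $1\leq m\leq p$, let $V_m$ be the $K$-module of polynomials in $k[t]$ of
degree less than $m$. Its composition factors, from the socle upwards, are
$1,\omega,\ldots,\omega^{m-1}$, where $\omega=V_2/V_1$. Every indecomposable
$kK$-module is uniserial of length at most $p$, and is determined by its socle
and its length \cite[Sections~5 and~6]{Al}. The socle $V^P$ of $V$ is trivial.
Hence, apart from trivial summands,
\[
V\cong V_{n_1}\oplus\cdots\oplus V_{n_s},\qquad n_i\geq2,\qquad c=\sum_i(n_i-1).
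\]
Trivial summands do not affect $b(K)$ or $\beta(K)$, and we discard them when
estimating these numbers.

\begin{proposition}\label{prop:blocks}
If $c\geq3$, then $e\geq2$, and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e=p-1$ and $2s<p+2$;
\item $s=1$ and $n_1\leq2e+1\leq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $C$ acts trivially on $H^{2e-1}(P,k)$, so $H^{2e-1}(K,S_0)\neq0$. By
\ref{F4} we have $c\leq2e$ and $H^1(K,S)=0$. In particular $e\geq2$, so $p$ is
odd. If $s=1$, then (i) or (ii) holds. Assume that $s\geq2$.

Let $a=n_i$ and $a'=n_j$ with $i\neq j$, and suppose that $a+a'\leq p+1$. The
uniserial module $M=\omega^{1-a'}\otimes V_{a+a'-1}$ has $V_{a'}^*$ as a submodule
and $V_a$ as a quotient. The composite $V_{a'}^*\to V_a$ has the trivial module
$k$ as its image. This yields an exact sequence
\[
0\longrightarrow V_{a'}^*\longrightarrow M\oplus k\longrightarrow V_a
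\longrightarrow0,
\]
which does not split, by the Krull--Schmidt theorem. Hence
$H^1(K,V_a^*\otimes V_{a'}^*)\neq0$. This is impossible, since
$V_a^*\otimes V_{a'}^*$ is a direct summand of $S_2$.

Thus $(n_i-1)+(n_j-1)\geq p$ whenever $i\neq j$. Averaging over all pairs gives
\[
sp/2\leq c\leq2e\leq2(p-1).
\]
So $e\geq p/2$, which forces $e=p-1$. Moreover $s\leq3$, and $s\leq2$ if $p=3$.
Hence (i) holds.
\end{proof}

\begin{proposition}\label{prop:K}
If $c\geq3$, then $b(K)<|K|$ and $\beta(K)\leq|K|$.
\end{proposition}

\begin{proof}
The number $b$ does not increase on passing to a subgroup or to a submodule. We
treat the two cases of Proposition~\ref{prop:blocks} in turn.

\emph{Case} (i). The module $V_p$ is the permutation module on $\F_p$. It is
therefore enough to bound $b$ for the symmetric group $\mathfrak S_p$ permuting
the rows of variables in $T=k[x_{ai}:1\leq a\leq p,\ 1\leq i\leq s]$. Let $T(j)$
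be the invariant ring of the group $\mathfrak S_j$ that permutes the first $j$
rows.

Let $2\leq j\leq p$. Since $(j-1)!$ is invertible, $T(j-1)$ is generated by the
multisymmetric power sums in the first $j-1$ rows together with the variables of
the other rows. Hence $T(j-1)=T(j)[x_{j1},\ldots,x_{js}]$. Each linear form in
the variables of row $j$ has at most $j$ conjugates under $\mathfrak S_j$, so its
$j$th power lies in $T(j)_+T(j-1)$. If $j<p$, these powers span all forms of
degree $j$ in that row. Thus $T(j-1)$ is generated as a $T(j)$-module in degrees
at most $j-1$ if $j<p$, and at most $s(p-1)$ if $j=p$. Adding these bounds gives
\[
b(K)\leq\frac{(p-1)(p-2)}2+s(p-1)<p(p-1)=|K|.
\]

\emph{Case} (ii). We may take $V=V_{2e+1}$. Write its elements as
$\varphi=\sum_{i=0}^{2e}x_it^i$, and let $\varphi^{(l)}$ be the $l$th derivative.
For $1\leq i<e$ put $d_i=\lceil(p-1)/i\rceil$ and $r_i=id_i-(p-1)$, so that
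$0\leq r_i<i$. Define
\begin{align*}
f_0&=\prod_{a\in\F_p}\varphi(a),
& f_i&=\sum_{a\in\F_p}\varphi(a)^{d_i-1}\varphi^{(r_i)}(a) &&(1\leq i<e),\\
f_{2e}&=x_{2e},
& f_i&=\sum_{l=2i-2e}^{2e}(-1)^l\varphi^{(l)}\varphi^{(2i-l)} &&(e\leq i<2e).
\end{align*}
The last sum does not depend on $t$: its degree in $t$ is less than $p$, and its
derivative telescopes to zero because $\varphi^{(2e+1)}=0$. So every $f_i$ is
$P$-invariant. The substitution $t\mapsto\lambda t$, with $\lambda^e=1$, fixes
$f_0$ and $f_{2e}$. It multiplies $f_i$ by $\lambda^{r_i}$ for $1\leq i<e$, and
by $\lambda^{2i}$ for $e\leq i<2e$.

On $V_{i+1}$, the function $f_i$ is a nonzero multiple of a power of $x_i$. For
$1\leq i<e$, this holds because $\sum_aa^m$ is $0$ for $0\leq m<p-1$ and is $-1$
for $m=p-1$. For $e\leq i<2e$, only the term with $l=i$ survives. Hence
$f_0,\ldots,f_{2e}$ is a system of parameters, and $S$ is generated over
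$k[f_0,\ldots,f_{2e}]$ in degrees at most $\sum(\deg f_i-1)$. Any product of $e$
of the $f_i$, with repetitions allowed, has a nonempty $K$-invariant subproduct.
Therefore
\[
b(K)\leq\sum_i(\deg f_i-1)+(e-1)D,
\]
where $D$ is the largest degree of an $f_i$ that is not $K$-invariant, and $D=0$
if there is none.

If $e=2$, then $D=0$ and $b(K)\leq(p-1)+(p-2)+2<2p$. If $e\geq3$, then
$f_0,f_1,f_2$ are $K$-invariant and contribute $(5p-9)/2$ to the sum, while the
$f_i$ with $e\leq i<2e$ contribute $e$. For $e=3$ we have $D\leq2$ and $p\geq7$,
so $b(K)\leq(5p+5)/2<3p$. For $e\geq4$, every $f_i$ with $i\geq3$ has degree at
most $(p+1)/3$, and so
\[
b(K)\leq\frac{5p-9}2+\frac{(e-3)(p-2)}3+e+\frac{(e-1)(p+1)}3
=pe-\frac{(2e-7)(p-2)+3}6<pe .
\]

It remains to bound $\beta(K)$ in both cases. Let $F_i$ be the $K$-invariant
$\prod_a\varphi(a)$ on the summand $V_{n_i}$. By \cite[Section~2]{HK}, there is a
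decomposition $S=k[F_1,\ldots,F_s]\otimes S^\flat$ of graded $kP$-modules in
which $S^\flat_d$ is free for $d>\sum(p-n_i)$. So $\widehat H^0(P,S)$ is generated
over $k[F_1,\ldots,F_s]$ in degrees at most $s(p-2)$, and the same holds for its
direct summand $\widehat H^0(K,S)$. In both cases $s\leq e$. Hence
\eqref{eq:transfer} gives $\beta(K)\leq pe$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:mild}}

Suppose that $c\geq3$. Proposition~\ref{prop:K} and \ref{F1} give
$\beta(N)\leq|N|$. Propositions~\ref{prop:K} and~\ref{prop:product}(a) give
$b(G)<|G|$. The theorem follows from \eqref{eq:normalizer}.

Suppose that $c\leq2$. Apart from trivial summands, $V$ is then $V_2$,
$V_2\oplus V_2$ or $V_3$ as a $P$-module, so $\beta(P)=p$
\cite[Section~1]{FSSW}. Hence $\beta(N)\leq|N|$, and we are done if $N=G$.
Otherwise choose a conjugate $P'\neq P$. By \eqref{eq:normalizer}, it is enough
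to prove that $b(G)<|G|$.

Proposition~\ref{prop:flag}, with $D_1=D_2=p$ and all other $D_j$ equal to $1$,
gives $b(P)\leq2(p-1)$. If $[V,P]\cap[V,P']=0$, then
Proposition~\ref{prop:product}(b) yields $b(G)<[G:P]\,p=|G|$.

In the remaining case, $H=\langle P,P'\rangle$ satisfies $\dim[V,H]\leq3$ and is
not a $p$-group. By Proposition~\ref{prop:product}(a), it suffices to show that
$b(H)<|H|$. If $p$ is odd, Propositions~\ref{prop:U} and~\ref{prop:flag} give
$b(H)\leq3(|H|/p-1)<|H|$.

If $p=2$, then $H$ is dihedral of order $2m$, with $m\geq3$ odd. Let $\rho\in H$
have order $m$, and write $V=W\oplus V^\rho$ with $W=(\rho-1)V$. The module $W$ is
a nonzero sum of two-dimensional simple modules, so $\dim W=2$. In suitable
coordinates, $xy$ and $x^m+y^m$ are invariant parameters on $W$. On $V^\rho$, the
group $H$ acts trivially or through a single transvection, so there are invariant
parameters of which at most one is quadratic and the rest are linear. Hence
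$b(H)\leq1+(m-1)+1<2m$. \qed

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:biref}}
\label{sec:others}

In this section $P$ may have any order. Let $H$ be the subgroup of $G$ generated
by the conjugates of $P$, and put $h=|H|$. It is normal of index prime to $p$, so
\ref{F1} gives
\begin{equation}\label{eq:ratio}
\beta(G)/|G|\leq\beta(H)/h .
\end{equation}
As $H$ is generated by $p$-elements, every one-dimensional $H$-module is trivial.

\begin{proposition}\label{prop:three}
If $\dim V=3$ and $H$ is a $p$-group, then $\beta(H)\leq h$.
\end{proposition}

\begin{proof}
The ring $R=S^H$ is Cohen--Macaulay \cite{ES}, and it is factorial because $H$
has no nontrivial linear character. It is therefore Gorenstein \cite{Mu}.

Choose a nonzero invariant linear form $x$. Let $f$ be a homogeneous invariant
outside $k[x]$, of the least possible degree $m$. The norm of a linear form
outside $kx$ shows that $m\leq h$. By minimality, $x$ does not divide $f$. So the
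common zero set of $x$ and $f$ is a finite union of lines, and $H$ permutes these
lines. Choose a linear form $\ell$ vanishing on none of them, and put
$u=\prod_{g\in H}g\ell$. Then $x,f,u$ is a system of parameters.

The Artinian Gorenstein algebra $A=R/(x,f,u)$ has length $mh/h=m$. By the choice
of $f$, we have $A_j=0$ for $0<j<m$. By \ref{F2}, its socle degree $\tau$ is at
most $m+h-2$. We must show that $A$ is generated in degrees at most $h$.

This is clear if $\tau\leq h$, so let $\tau>h$. If $h<d<\tau$, then
$0<\tau-d<m$, and duality gives $A_d=0$. Moreover $m\geq3$, so $A_j\neq0$ for
some $j$ with $0<j<\tau$. Duality then gives $A_\tau=A_jA_{\tau-j}$. So $A$ needs
no generator of degree greater than $h$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:three}}

After adding trivial summands, we may assume that $n=3$. By \eqref{eq:ratio} and
Proposition~\ref{prop:three}, it remains to prove $\beta(H)\leq h$ when $H$ is
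not a $p$-group. By Proposition~\ref{prop:flag}, this holds as soon as
$Z_H(h/3)=0$.

If $p$ is odd, every nontrivial $p$-element of $\GL(V)$ is a bireflection of
order $p$. Proposition~\ref{prop:U} then gives $Z_H(h/p)=0$, and we are done.

Let $p=2$, so that $|P|\leq h/3$. For an involution $g\in H$, the space $(g-1)V$
is a line. It contains the $H$-stable cone $Z_H(h/2)$, by
Proposition~\ref{prop:zeros}(a). This cone is therefore fixed pointwise by $H$,
and Proposition~\ref{prop:zeros}(b) shows that it is zero. If $H$ has a nonzero
invariant linear form, apply Proposition~\ref{prop:flag} with
$(D_1,D_2,D_3)=(h/2,h/2,1)$.

Otherwise $V$ has no two-dimensional $H$-submodule. The span of $Z_H([H:P])$ is a
submodule contained in $[V,P]\neq V$. It has dimension at most one, and so is
fixed by $H$. If $|P|\geq4$, then $[H:P]\leq h/3$, and
Proposition~\ref{prop:zeros}(b) gives $Z_H(h/3)=0$. If $|P|=2$, then
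Theorem~\ref{thm:mild} applies, since $S^H$ is Cohen--Macaulay. \qed

\medskip

We now assume the hypotheses of Theorem~\ref{thm:biref}. Since $p$ is odd, a
nontrivial unipotent bireflection has order $p$. Thus $H$ is generated by the set
$\mathcal B$ of its bireflections of order $p$. Let $U$ be as in
Proposition~\ref{prop:U}.

\begin{proposition}\label{prop:chain}
Suppose that $\dim U^H\leq1$. Then $\beta(H)<\frac{p+1}{p-1}h$. If $p\geq5$, then
$\beta(H)<h$, unless $H$ is a $p$-group and $Z_H(h-1)$ is a line.
\end{proposition}

\begin{proof}
We choose numbers $D_j$ for Proposition~\ref{prop:flag}, ignoring indices greater
than $n$.

Put $D_2=h/p$ if $\dim U\leq1$, and $D_2=2h/p$ if $\dim U=2$. We claim that
$Z_H(D_2)\subseteq U^H$. For $\dim U\leq1$ this follows from
Proposition~\ref{prop:U}. Let $\dim U=2$, and let $v\in U$ be moved by some
$g\in\mathcal B$. Then $(g-1)^2\neq0$, so $g$ has a single nontrivial Jordan
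block, of size three. Choose linear forms $x,y,z$ for this block with $gx=x$,
$gy=y+x$ and $gz=z+y$. We have $x(v)=0$ and $y(v)\neq0$. Hence the $g$-invariant
$y^2-xy-2xz$ does not vanish at $v$, and $v\notin Z_H(2h/p)$ by
Proposition~\ref{prop:zeros}(a). This proves the claim.

If $Z_H(D_2)=0$, put $D_1=D_2$. Otherwise $Z_H(D_2)$ is a fixed line, and $H$ is
a $p$-group by Proposition~\ref{prop:U}. Proposition~\ref{prop:zeros}(b) then
shows that $Z_H(h-1)$ is this line and that $Z_H(h)=0$. In that case put $D_1=h$.

Choose $g_1,\ldots,g_r\in\mathcal B$ such that the subgroups
$H_j=\langle g_1,\ldots,g_j\rangle$ increase strictly to $H_r=H$. Each step has
index at least $p$, so $|H_j|\geq p^j$. Consequently
\[
Z_H(h/p^j)\subseteq[V,H_j]=\sum_{i\leq j}(g_i-1)V .
\]
The space on the right has dimension at most $2j$, $j+1$ or $2$, according as
$\dim U$ is $0$, $1$ or $2$. For $1\leq j<r$, put $D_{2j+1}=D_{2j+2}=h/p^j$ in
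the first case, and $D_{j+2}=h/p^j$ in the second. In all three cases, let the
remaining $D_i$ be $1$.

The hypotheses of Proposition~\ref{prop:flag} now hold. Summing the geometric
series gives the following strict upper bounds for $\beta(H)/h$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
\dim U&0&1&2\\ \hline
D_1=D_2&\frac2p+\frac2{p-1}&\frac2p+\frac1{p-1}&\frac4p\\
D_1=h&\text{does not occur}&1+\frac1p+\frac1{p-1}&1+\frac2p
\end{array}
\]
Every entry is less than $\frac{p+1}{p-1}$. For $p\geq5$, the entries in the row
$D_1=D_2$ are at most $9/10$.
\end{proof}

The remaining case is the only one that uses the Cohen--Macaulay hypothesis.

\begin{proposition}\label{prop:hopf}
If $\dim U^H=2$, then $\beta(G)\leq|G|$.
\end{proposition}

\begin{proof}
Here $U=[V,H]$ is a plane, and $H$ acts trivially on $U$ and on $V/U$. So $H=P$
is normal in $G$. Let $K$ now denote the pointwise stabilizer of $U$ in $G$. It
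is normal and contains $P$, and $S^K$ is Cohen--Macaulay by \ref{F3}. By
\ref{F1}, it is enough to show that $\beta(K)\leq|K|$.

Write $K=P\rtimes C$ and $e=|C|$. A $C$-stable complement of $U$ gives
$S=B[y_1,y_2]$, where $B=k[V/U]$ and the linear forms $y_i$ are $C$-invariant.
The group $P$ fixes $B$, and $gy_i-y_i\in B_1$ for $g\in P$. The norms
$F_i=\prod_{g\in P}gy_i$ are $K$-invariant of degree $h$. By \ref{F2}, the module
$S^P$ is generated over $B[F_1,F_2]$ in degrees at most $2h-2$.

Suppose that $e\geq2$. The algebra $B^C$ is generated in degrees at most $e$. By
Proposition~\ref{prop:product}(a) with $L=1$, the module $B$ is generated over
$B^C$ in degrees at most $e-1$. So $S^P$, and with it the direct summand $S^K$,
is generated over $B^C[F_1,F_2]$ in degrees at most $2h+e-3<eh$. Hence
$\beta(K)\leq|K|$.

Suppose that $e=1$. Then $R=S^P$ is Cohen--Macaulay, so it is free over
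$B[F_1,F_2]$, and hence over $B$. Flatness of $S$ and $R$ over $B$ gives
\[
(S\otimes_BS)^{P\times P}=R\otimes_BR .
\]
Let $\Delta\colon S\to S\otimes_BS$ be the $B$-algebra map with
$\Delta(y_i)=y_i\otimes1+1\otimes y_i$. Since $P$ acts by translations with
coefficients in $B$, the image of $R$ is $(P\times P)$-invariant. Thus
$\Delta(R)\subseteq R\otimes_BR$. It follows that $E=R/B_+R$ is a connected
graded commutative Hopf algebra over $k$, of Krull dimension two. Borel's
structure theorem \cite[Theorem~7.11]{MM}, applied after doubling the degrees,
gives
\[
E\cong k[u_1,u_2]\otimes\bigotimes_jk[w_j]\big/\bigl(w_j^{\,p^{a_j}}\bigr),
\qquad a_j\geq1,
\]
with homogeneous generators.

The reduced quotient $k[u_1,u_2]$ is finite over the images of $F_1$ and $F_2$,
so $\deg u_i\leq h$. Also, $E$ is free over $k[F_1,F_2]$ with generators of
degree at most $2h-2$. Its Hilbert series therefore has degree at most $-2$ as a
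rational function. Reading off this degree from the tensor decomposition gives
\[
\sum_j(p^{a_j}-1)\deg w_j\leq\deg u_1+\deg u_2-2\leq2h-2 .
\]
As $p\geq3$, we obtain $\deg w_j<h$ for every $j$. The algebra $R$ is generated
by $B_1$ and lifts of the $u_i$ and $w_j$. Hence $\beta(K)\leq h$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:biref}}

If $\dim U^H=2$, apply Proposition~\ref{prop:hopf}. Otherwise combine
Proposition~\ref{prop:chain} with \eqref{eq:ratio}, noting that $H$ is a
$p$-group exactly when $P$ is normal in $G$. \qed

\section{Further consequences}

\begin{remark}
By Theorem~\ref{thm:mild}, the Derksen--Kemper conjecture holds in every
characteristic for groups of squarefree order. The bounds in
Theorems~\ref{thm:mild} and~\ref{thm:three} are attained by modular groups. For
example, let $G\leq\GL_2(k)$ be generated by a transvection and a scalar of order
$m$ prime to $p$. An invariant that is nonzero on the fixed line of the
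transvection has degree divisible by both $p$ and $m$, so $\beta(G)=pm=|G|$.
\end{remark}

\begin{remark}
Propositions~\ref{prop:U} and~\ref{prop:chain} do not use the Cohen--Macaulay
property. So for $p\geq5$, Noether's bound holds for every finite group that is
generated by bireflections of order $p$ and is not a $p$-group. This includes the
actions on $W\oplus W$ and on $W\oplus W^*$ of any finite subgroup of $\GL(W)$
that is generated by transvections and is not a $p$-group.
\end{remark}

\begin{remark}
A counterexample to the conjecture must have dimension at least four and order
divisible by $p^2$. For $p\geq5$, either its Sylow $p$-subgroup is not generated
by bireflections, or it belongs to the exceptional class of
Theorem~\ref{thm:biref}. In the second case its Noether number exceeds $|G|$ by
less than $2|G|/(p-1)$.
\end{remark}

\end{document}
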